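\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bV}{\mathbf V}
\newcommand{\bx}{\mathbf x}
\newcommand{\TT}{\mathbb T}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title[Local and adaptive data assimilation in porous media]{Data assimilation for 3D B\'enard convection in porous media employing only local or adaptively placed temperature measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farhat, Lunasin and Titi proved that nudging the temperature recovers three-dimensional convection in a porous medium, provided the measurements form a mesh covering the whole domain. We remove this requirement. For every Rayleigh number $\Ra$ and every Darcy--Prandtl number, finitely many fixed point sensors in an arbitrarily small ball, or on an arbitrarily short segment of generic direction, recover the velocity and the temperature everywhere. The convergence is exponential in time and holds in an analytic norm. We also lower the number of measurements when these may be spread over the domain. At finite Darcy--Prandtl number the order $\Ra^6$ is reduced to $\Ra^3$, uniformly in that number. At infinite Darcy--Prandtl number the order $\Ra^3$ is reduced to $\Ra^{9/4}$, on average in time, by a mesh that the algorithm selects itself.
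\end{abstract}

\maketitle
\noindent{\bf MSC Subject Classifications:} 35Q35, 76S05, 93B53, 93C20.\\
\noindent{\bf Keywords:} B\'enard convection, porous media, continuous data assimilation, nudging, local observables, adaptive observations.

\section{Introduction}\label{intro}

A flow is seldom observed in full. One has a model for its evolution and a record of some of its variables at some places, and data assimilation combines the two to approximate the entire state. For a dissipative equation $du/dt=F(u)$, Azouani, Olson and Titi \cite{AOT} analyzed the nudged equation
\[
\frac{dv}{dt}=F(v)-\mu\,(I(v)-I(u)),
\]
where $\mu>0$ and the linear operator $I$ depends only on the observed quantities. In their theory $I=I_h$ interpolates data given on a mesh of size $h$ covering the domain, and $v$ approaches $u$ if $\mu$ is large and $h$ is small. Two questions arise: must the sensors cover the domain, and how many are needed?

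We consider these questions for a saturated porous box $\Omega=[0,L]\times[0,l]\times[0,1]$ heated from below. The velocity $u$, the pressure $p$ and the temperature fluctuation $\theta$ satisfy
\begin{subequations}\label{B}
\begin{gather}
\gamma\,\partial_tu+u+\nabla p=\Ra\,\theta\hat k,\qquad \nabla\cdot u=0,\\
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta-u_3=0,
\end{gather}
\end{subequations}
with $u\cdot\hat n=0$ on $\partial\Omega$, $\theta=0$ at $z=0,1$, and $\partial\theta/\partial\hat n=0$ on the side walls. Here $\hat k$ is the vertical unit vector, $\gamma\ge0$ is the inverse Darcy--Prandtl number, and $\Ra$ is the Rayleigh--Darcy number. We take $\Ra\ge1$, which includes the whole convective range. The full temperature is $T=\theta+1-z$. Well-posedness and attractors were studied in \cite{FN} for $\gamma>0$ and in \cite{LT} for $\gamma=0$, and spatial analyticity in \cite{LT,OT}.

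Farhat, Lunasin and Titi \cite{FLT} introduced the algorithm
\begin{subequations}\label{DA}
\begin{gather}
\gamma\,\partial_tv+v+\nabla q=\Ra\,\eta\hat k,\qquad \nabla\cdot v=0,\\
\partial_t\eta-\Delta\eta+v\cdot\nabla\eta-v_3=-\mu\,(I(\eta)-I(\theta)),\label{DAeta}
\end{gather}
\end{subequations}
with the same boundary conditions and with initial data $(v^0,\eta^0)$ chosen by the user. They took $I=I_h$ with
\begin{equation}\label{app}
\norm{\vp-I_h(\vp)}_{L^2}\le c_0h\norm{\nabla\vp}_{L^2},\qquad \mu c_0^2h^2\le1.
\end{equation}
They proved exponential convergence in $L^2$ to any solution of \eqref{B} on the global attractor, if $\mu\gtrsim\Ra^2$ when $\gamma=0$, and if $\mu\gtrsim\Ra^4/\gamma+\gamma$ when $\gamma>0$. The mesh therefore has of the order of $\Ra^3$ cells in the first case, and $\Ra^6$ cells in the second for fixed $\gamma$. We know of no later improvement of these conditions.

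Local observations have been studied mainly for the 2D Navier--Stokes equations. Friz and Robinson \cite{FR}, and Friz, Kukavica and Robinson \cite{FKR}, showed that solutions on an analytic attractor are distinguished by finitely many nodal values, which can be localized. Their argument does not give an assimilation algorithm. Biswas, Bradshaw and Jolly \cite{BBJ1} analyzed nudging with data from a subdomain. For a small subdomain they recover the flow up to a prescribed tolerance, assuming that its radius of analyticity is large in terms of the subdomain. Their exact convergence theorem with finitely many observables needs a subdomain that nearly fills the domain. Del Sarto and Priyasad \cite{DP} use data on part of the boundary, under a smallness condition on the flow. The observers of Rodrigues \cite{Rod} require suitably placed sensors. Moving sensors were studied numerically in \cite{LV,FLV}, and a convergence theorem for a moving observation window is proved in \cite{BBJ2}.

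We prove three results about \eqref{DA}. In all of them $\mu$ may be taken of order $\Ra^2$.
\begin{enumerate}
\item Under \eqref{app}, the condition $\mu\ge\Ra^2$ suffices for every $\gamma\ge0$ (Theorem \ref{th_mesh}). Thus $O(\Ra^3)$ measurements are always enough.
\item Our main result, Theorem \ref{th_local}, removes \eqref{app}. Let $\Gamma\subset\Omega$ be a ball, or a segment of generic direction, however small. There are finitely many points $\bx_j\in\Gamma$ and fixed trigonometric polynomials $\psi_j$ such that \eqref{DA}, with $I(\vp)=\sum_j\vp(\bx_j)\psi_j$ and zero initial data, converges exponentially to the exact solution. Nothing is assumed about the size of $\Ra$ or the radius of analyticity, and the same sensors serve for all $\gamma$.
\item For $\gamma=0$, averages over a mesh refined according to the assimilated temperature give exponential convergence with $O(\Ra^{9/4})$ cells on average in time (Theorem \ref{th_adapt}).
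\end{enumerate}

For the second result we do not nudge with the local data themselves. We use them to estimate the \emph{global} low modes of the error, by kernel interpolation in a space of analytic functions. The mistake in this estimate is a small multiple of the analytic norm of the error. Since the feedback contains only low modes, the equation in turn controls that norm by the $L^2$ norm, with a constant independent of the sensors. The ingredients have precedents: reproducing kernels \cite{Aro}, Gevrey estimates \cite{FT}, and spectral filtering of the feedback \cite{COT,BBJ1}. The passage from injectivity to an estimate by compactness is used for a different nudging problem in \cite{Gan}. The third result combines a dyadic partition of Birman--Solomyak type \cite{BS}, weighted inequalities for singular integrals \cite{CF,CR}, and an elementary form of the heat transport bound of Doering and Constantin \cite{DC}.

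Section \ref{pre} contains the functional setting and the a priori bounds. The three theorems are proved in Section \ref{conv}.

\section{Preliminaries}\label{pre}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$. The constants $c,C,C_1,C_2$ depend only on $L$ and $l$. Let $H=L^2(\Omega)$, and let $V$ consist of the $H^1$ functions vanishing at $z=0,1$. Let $\bV$ consist of the divergence-free $H^1$ fields tangent to $\partial\Omega$. Both $V$ and $\bV$ are normed by $\norm{\nabla\,\cdot\,}$. Let $A=-\Delta$ with the boundary conditions of $\theta$. It has orthonormal eigenfunctions $\phi_i$ and eigenvalues $\lambda_i\ge\pi^2$. Set $\cR\vp=P_\sigma(\vp\hat k)$, where $P_\sigma$ is the Helmholtz--Leray projector.

We extend elements of $H$ evenly across the side walls and oddly across $z=0,1$. We extend velocities so that the normal component is odd and the tangential components are even across each face. The extensions live on the torus
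\[
\TT=\mathbb R^3/(2L\mathbb Z\times2l\mathbb Z\times2\mathbb Z)
\]
and have mean zero. There $A$ and $\cR$ are the Fourier multipliers $|\kappa|^2$ and $\hat k-\kappa_3\kappa/|\kappa|^2$. The second symbol has length at most one, and $\cR$ is bounded on $L^6$. Let $P_K$ be the projection onto the modes $|\kappa|\le K$, and put $Q_K=\mathrm{Id}-P_K$ and $P=P_{\sqrt\mu}$. Then $P$ satisfies \eqref{app} with $c_0h=\mu^{-1/2}$.

For $\rho\ge0$ and $0<\Lambda\le\infty$ define, for scalars and vector fields,
\[
m(\kappa)=e^{\rho\min\{|\kappa|,\Lambda\}},\qquad
|\vp|_{\rho,\Lambda}=\norm{\nabla m(D)\vp},\qquad |\vp|_\rho=|\vp|_{\rho,\infty}.
\]
Let $X_\rho=\{\vp\in V:|\vp|_\rho<\infty\}$. This is a Hilbert space, and for $\rho>0$ its elements are real analytic on $\TT$.

\begin{lemma}\label{lem_bil}
Let $K\ge0$, $t>0$ and $G_K(t)=Ct^{-3/4}e^{-K^2t/2}$. For $a\in\bV$ and $b\in V$,
\[
|e^{-tA}Q_K(a\cdot\nabla b)|_{\rho,\Lambda}\le G_K(t)|a|_{\rho,\Lambda}|b|_{\rho,\Lambda},\qquad
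|e^{-tA}Q_Ka_3|_{\rho,\Lambda}\le G_K(t)|a|_{\rho,\Lambda}.
\]
Moreover, $\int_0^\infty e^{\nu t}G_K(t)\,dt\le C_1K^{-1/2}$ if $K>0$ and $0\le\nu\le K^2/4$.
\end{lemma}

\begin{proof}
We use the majorant argument of \cite{FT}. Let $a^*$ and $b^*$ have Fourier coefficients $m(\kappa)|\hat a_\kappa|$ and $m(\kappa)|\kappa||\hat b_\kappa|$. Since $m(\kappa+\kappa')\le m(\kappa)m(\kappa')$, the coefficients of $m(D)(a\cdot\nabla b)$ are dominated by those of $a^*b^*$. The embeddings $L^{3/2}\subset H^{-1/2}$ and $H^1\subset L^6$ give
\[
\norm{A^{-1/4}m(D)(a\cdot\nabla b)}\le C\norm{a^*}_{L^6(\TT)}\norm{b^*}_{L^2(\TT)}\le C|a|_{\rho,\Lambda}|b|_{\rho,\Lambda}.
\]
Also $\norm{A^{-1/4}m(D)a_3}\le C|a|_{\rho,\Lambda}$. Now use $\norm{A^{3/4}e^{-tA}Q_K}_{H\to H}\le Ct^{-3/4}e^{-K^2t/2}$. The last assertion follows by scaling.
\end{proof}

Both \eqref{B} and \eqref{DA} have the form
\begin{equation}\label{forced}
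\gamma\,\partial_tv+v=\Ra\,\cR\eta,\qquad \partial_t\eta+A\eta+v\cdot\nabla\eta-v_3=f.
\end{equation}
When $\gamma=0$ it is understood that $v^0=\Ra\,\cR\eta^0$. A \emph{strong solution} is continuous in $\bV\times V$, with $A\eta$ and $\partial_t\eta$ locally square integrable in time with values in $H$. A \emph{reference solution} $(u,\theta)$ is a strong solution with $f=0$ that is defined and bounded in $\bV\times V$ for all $t\in\mathbb R$. These are the trajectories on the global attractor considered in \cite{FLT}.

Given $\nu\ge0$ and $t_1>0$, we write
\[
[\vp]=\sup_{0\le t\le t_1}e^{\nu t}\norm{\vp(t)},\qquad [\vp]_\rho=\sup_{0\le t\le t_1}e^{\nu t}|\vp(t)|_\rho.
\]
For $\gamma>0$ the first equation in \eqref{forced} gives
\begin{equation}\label{vel}
v(t)=e^{-t/\gamma}v^0+\frac{\Ra}{\gamma}\int_0^te^{-(t-s)/\gamma}\cR\eta(s)\,ds.
\end{equation}
Hence, for every $\gamma\ge0$ and $\nu\gamma<1$,
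\begin{equation}\label{velmax}
[v]\le\max\Big\{\norm{v^0},\ \frac{\Ra}{1-\nu\gamma}[\eta]\Big\}.
\end{equation}
The same holds in the norms $|\cdot|_{\rho,\Lambda}$, and in $L^6$ with an extra factor $C$.

Local well-posedness of \eqref{DA} follows from Lemma \ref{lem_bil} with $K=0$, by the contraction principle applied to \eqref{vel} and the Duhamel formula for $\eta$. This works in $C([0,t_1];V)$ if $I:V\to H$ is bounded. It works in $C([0,t_1];X_\rho)$ if $I$ is bounded on $X_\rho$ and $I(\theta)$ is bounded in $X_\rho$. The solution continues as long as its norm stays bounded. It is strong, because $v\cdot\nabla\eta\in L^\infty_tH^{-1/2}$ gives $\eta\in L^2_tH^{3/2}$, and then $v\cdot\nabla\eta\in L^2_tH$.

Analyticity of the attractor is known \cite{LT,OT}. We need bounds that are uniform in $\gamma$ and allow a forcing term, so we include a proof.

\begin{lemma}\label{lem_bounds}
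\textup{(i)} A strong solution of \eqref{forced} on a bounded interval $[0,t_1)$, with $f\in L^2(0,t_1;H)$, is bounded in $\bV\times V$.

\textup{(ii)} Every reference solution satisfies $0\le T\le1$.

\textup{(iii)} Given $M,F,\rho_0,\mu>0$, there are $R\ge M$ and $\rho_1\in(0,\rho_0]$, independent of $\gamma$ and $t_1$, with the following property. If a strong solution on $[0,t_1]$ satisfies
\[
|v^0|_{\rho_0},\,|\eta^0|_{\rho_0}\le M,\qquad f=Pf,\qquad \norm{f(t)}\le F,
\]
then $|v(t)|_{\rho_1},|\eta(t)|_{\rho_1}\le R$ on $[0,t_1]$. Every reference solution obeys the same bounds for all $t$.
\end{lemma}

\begin{proof}
The function $S=\eta+1-z$ solves $\partial_tS+v\cdot\nabla S-\Delta S=f$. Put $b=(S-1)_+-(-S)_+\in V$, so that $|b|\le|\eta|\le|b|+1$. Testing with $b^5$ and using the Gagliardo--Nirenberg inequality for $b^3$, we get
\[
\frac16\ddt\norm b_{L^6}^6+\frac59\norm{\nabla b^3}^2\le\norm f\norm{b^3}_{L^{10/3}}^{5/3}\le C\norm f\norm b_{L^6}^2\norm{\nabla b^3}.
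\]
The Young and Poincar\'e inequalities give
\begin{equation}\label{L6}
\ddt\norm b_{L^6}^2+\norm b_{L^6}^2\le C\norm f^2.
\end{equation}
For a reference solution, integration from $-\infty$ gives $b=0$, which is (ii).

Next test with $A\eta$. Since $\norm{\nabla\eta}^2\le\norm\eta\norm{A\eta}$, we have
\[
|(v\cdot\nabla\eta,A\eta)|\le C\norm v_{L^6}\norm{\nabla\eta}^{1/2}\norm{A\eta}^{3/2}\le C\norm v_{L^6}\norm\eta^{1/4}\norm{A\eta}^{7/4}.
\]
Therefore
\begin{equation}\label{H1}
\ddt\norm{\nabla\eta}^2+\norm{\nabla\eta}^2\le C\big(\norm v_{L^6}^8\norm\eta^2+\norm v^2+\norm f^2\big).
\end{equation}
Estimates \eqref{L6}, \eqref{velmax} with $\nu=0$, and \eqref{H1} prove (i). Under the hypotheses of (iii) they give $\norm{\nabla\eta}\le R_1$, where $R_1$ is a polynomial in $\Ra$, $M$ and $F$.

Fix $\Lambda<\infty$ and let $y(\rho)=\sup_t|\eta(t)|_{\rho,\Lambda}$. This function is finite and continuous in $\rho$, and $y(0)\le R_1$. For $\rho\le\rho_0$ we have $|v|_{\rho,\Lambda}\le M+\Ra\,y$. If $K\ge\sqrt\mu$, then $Q_Kf=0$. We estimate $P_K\eta$ directly, and $Q_K\eta$ by Duhamel's formula and Lemma \ref{lem_bil}:
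\[
y\le e^{\rho K}R_1+M+C_1K^{-1/2}(M+\Ra\,y)(1+y).
\]
Put $R_2=3R_1+M+2$, and take $K\ge\sqrt\mu$ such that $C_1K^{-1/2}(M+\Ra R_2)(1+R_2)\le1$. Let $\rho_1=\min\{\rho_0,1/K\}$. For $\rho\le\rho_1$, the inequality $y\le R_2$ implies $y\le R_2-1$. By continuity, $y(\rho_1)\le R_2$. Letting $\Lambda\to\infty$ proves the bounds with $R=M+\Ra R_2$.

For a reference solution, start \eqref{vel}, \eqref{H1} and Duhamel's formula at a time $s$, and let $s\to-\infty$. The terms containing the data at time $s$ disappear, because $|\cdot|_{\rho,\Lambda}$ is equivalent to the $H^1$ norm for $\Lambda<\infty$. The rest of the argument is unchanged.
\end{proof}

\section{Convergence Results}\label{conv}

Throughout, $(u,\theta)$ is a reference solution, and $w=u-v$, $\xi=\theta-\eta$. These differences satisfy
\begin{equation}\label{diff}
\gamma\,\partial_tw+w=\Ra\,\cR\xi,\qquad \partial_t\xi+A\xi+v\cdot\nabla\xi+w\cdot\nabla T=-f,
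\end{equation}
where $f$ is the right-hand side of \eqref{DAeta}. We set
\[
E_0=\norm{\xi(0)}+\Ra^{-1}\norm{w(0)},\qquad \nu_0=\min\Big\{\frac\mu8,\frac1{4\gamma}\Big\},
\]
with $\nu_0=\mu/8$ when $\gamma=0$.

\subsection{Measurements covering the domain ($\gamma\ge0$)}

\begin{theorem}\label{th_mesh}
Let $\gamma\ge0$ and $\mu\ge\Ra^2$, and let $I=I_h$ satisfy \eqref{app}. For every $(v^0,\eta^0)\in\bV\times V$, system \eqref{DA} has a unique global strong solution, and
\[
\norm{\theta(t)-\eta(t)}\le E_0e^{-\nu_0t},\qquad \norm{u(t)-v(t)}\le\tfrac43\Ra\,E_0e^{-\nu_0t}.
\]
\end{theorem}

We prove the underlying estimate with a remainder term, which is needed in the next subsection.

\begin{lemma}\label{lem_energy}
Let $\mu\ge\Ra^2$, let $I_h$ satisfy \eqref{app}, and suppose that \eqref{diff} holds on $[0,t_1]$ with $f=\mu(I_h(\xi)-r)$. Then $[\xi]\le E_0+9[r]$ for every $\nu\in[0,\nu_0]$.
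\end{lemma}

\begin{proof}
By Lemma \ref{lem_bounds}(ii),
\[
|(w\cdot\nabla T,\xi)|=|((T-\tfrac12)w,\nabla\xi)|\le\tfrac12\norm w\norm{\nabla\xi}.
\]
Testing \eqref{diff} with $\xi$ and using \eqref{app}, we obtain
\begin{equation}\label{energy}
\frac12\ddt\norm\xi^2+\norm{\nabla\xi}^2+\mu\norm\xi^2\le\frac12\norm w\norm{\nabla\xi}+\sqrt\mu\,\norm{\nabla\xi}\norm\xi+\mu\norm r\norm\xi.
\end{equation}
The three terms on the right are bounded, respectively, by
\[
\tfrac12\norm{\nabla\xi}^2+\tfrac18\norm w^2,\qquad \tfrac12\norm{\nabla\xi}^2+\tfrac\mu2\norm\xi^2,\qquad \tfrac\mu8\norm\xi^2+2\mu\norm r^2.
\]
Thus $\ddt\norm\xi^2+\frac{3\mu}4\norm\xi^2\le\frac14\norm w^2+4\mu\norm r^2$. Since $\frac{3\mu}4-2\nu\ge\frac\mu2$, Gronwall's lemma and \eqref{velmax} give
\[
[\xi]^2\le\max\Big\{\norm{\xi(0)}^2,\ \frac{[w]^2}{2\Ra^2}+8[r]^2\Big\},\qquad
[w]\le\max\Big\{\norm{w(0)},\ \frac43\Ra[\xi]\Big\}.
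\]
Hence either $[\xi]^2\le E_0^2+8[r]^2$ or $[\xi]^2\le\frac89[\xi]^2+8[r]^2$. Both alternatives imply the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_mesh}]
On the maximal interval of existence, the two estimates follow from Lemma \ref{lem_energy} with $r=0$ and from \eqref{velmax}. If this interval were bounded, \eqref{energy} would give $\xi\in L^2_tV$ on it, and hence $f=\mu I_h(\xi)\in L^2_tH$. By Lemma \ref{lem_bounds}(i) the solution could then be continued.
\end{proof}

Only the $L^2$ norms of the data enter these estimates. They therefore also hold for the weak solutions with $L^2$ data that are obtained, as in \cite{FLT}, by Galerkin approximation of \eqref{diff}.

\subsection{Measurements on an arbitrarily small set ($\gamma\ge0$)}

Call $\Gamma\subset\Omega$ a \emph{set of uniqueness} if no nonzero real analytic function on $\TT$ vanishes on $\Gamma$. Every set of positive measure has this property. So does every infinite subset of a line segment whose direction $(d_1,d_2,d_3)$ makes $d_1/L,d_2/l,d_3$ rationally independent, which is the case for almost every direction. Indeed, an analytic function vanishing on such a subset vanishes on the whole line, and the line is dense in $\TT$.

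\begin{theorem}\label{th_local}
Let $\Gamma$ be a set of uniqueness, and let $\mu\ge\Ra^2$ and $M,\rho_0>0$. There exist $\rho\in(0,\rho_0]$, $C_*>0$, points $\bx_1,\dots,\bx_N\in\Gamma$ and functions $\psi_1,\dots,\psi_N\in PH$ such that the operator
\begin{equation}\label{Iloc}
I(\vp)=\sum_{j=1}^N\vp(\bx_j)\,\psi_j
\end{equation}
has the following property. For every $\gamma\ge0$, every reference solution, and all initial data with $|v^0|_{\rho_0},|\eta^0|_{\rho_0}\le M$, system \eqref{DA} has a unique global strong solution with $\eta\in C([0,\infty);X_\rho)$, and
\[
|u(t)-v(t)|_\rho+|\theta(t)-\eta(t)|_\rho\le C_*e^{-\nu_0t}\qquad(t\ge0).
\]
If the readings $\theta(t;\bx_j)$ carry measurable errors $e_j(t)$ with
$\delta=\sup_t\norm{\sum_je_j(t)\psi_j}\le1$, the same holds with the bound $C_*(e^{-\nu_0t}+\delta)$.
\end{theorem}

In particular, the error decays exponentially in $C^k(\Omega)$ for every $k$ when the data are exact. We first construct the interpolant.

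\begin{proposition}\label{prop_I}
Let $\Gamma$ be a set of uniqueness and let $\rho,\ve\in(0,1]$. There is an operator of the form \eqref{Iloc}, with $\bx_j\in\Gamma$ and $\psi_j\in PH$, such that
\begin{equation}\label{apploc}
\norm{P\vp-I(\vp)}\le\ve|\vp|_\rho\qquad\text{for all }\vp\in X_\rho.
\end{equation}
If $\Gamma$ contains a cube of side $\rho/16$ parallel to the axes, one can take $N\le e^{C/\rho}\log^3(2/\ve)$.
\end{proposition}

\begin{proof}
The space $X_\rho$ has the reproducing kernel
\[
\mathcal K(\bx,\bx')=\sum_i\lambda_i^{-1}e^{-2\rho\sqrt{\lambda_i}}\phi_i(\bx)\phi_i(\bx').
\]
Let $(\bx_j)$ be a sequence dense in $\Gamma$. Let $\Pi_N$ be the orthogonal projection in $X_\rho$ onto the span of $\mathcal K(\cdot,\bx_j)$, $j\le N$. If $\mathbf K^+$ is the pseudoinverse of the matrix $(\mathcal K(\bx_i,\bx_j))_{i,j\le N}$, then
\[
\Pi_N\vp=\sum_{i,j\le N}\mathcal K(\cdot,\bx_i)\,\mathbf K^+_{ij}\,\vp(\bx_j).
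\]
So $I=P\Pi_N$ has the form \eqref{Iloc}. A function orthogonal to every $\mathcal K(\cdot,\bx_j)$ vanishes on $\Gamma$ and is therefore zero. Hence $\Pi_N\to\mathrm{Id}$ strongly. Since $P:X_\rho\to H$ has finite rank,
\[
\norm{P-P\Pi_N}_{X_\rho\to H}=\norm{(\mathrm{Id}-\Pi_N)P^*}_{H\to X_\rho}\longrightarrow0.
\]
This gives \eqref{apploc} for large $N$.

For the last assertion, take an equispaced grid of $N=n^3$ points in the cube. The function $\vp-\Pi_N\vp$ vanishes on the grid and has norm at most $|\vp|_\rho$. It therefore suffices to show that $\norm\vp\le\ve$ whenever $|\vp|_\rho\le1$ and $\vp$ vanishes on the grid.

By the Cauchy--Schwarz inequality, such a $\vp$ extends holomorphically to $|\operatorname{Im}\bx|\le\rho/2$, with $|\vp|\le B=C\rho^{-1/2}$. In each variable, Lagrange interpolation at $n$ equispaced nodes has norm at most $2^n$. By Cauchy's estimate its error on the cube is at most $8^{-n}B$. The tensor product interpolant of $\vp$ is zero, so
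\[
|\vp|\le3\cdot4^n8^{-n}B=3\cdot2^{-n}B\quad\text{on the cube}.
\]
Now restrict $\vp$ to any line through the center of the cube, parametrized by arc length $\zeta$. Apply the two-constants theorem in the strip $|\operatorname{Im}\zeta|<\rho/2$ slit along $[-\rho/32,\rho/32]$. By scaling and Harnack's inequality, the harmonic measure of the slit is at least $\vartheta=e^{-C/\rho}$ at real points with $|\zeta|\le\operatorname{diam}\Omega$. Hence $|\vp|\le B(3\cdot2^{-n})^\vartheta$ on $\Omega$ for $n\ge2$. An integer $n\le e^{C/\rho}\log(2/\ve)$ then suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_local}]
\emph{Step 1: choice of the parameters.} We have $\norm\theta\le|\Omega|^{1/2}$ and $\norm u\le\Ra|\Omega|^{1/2}$, so $E_0\le E:=C(1+M)$. Let $R$ and $\rho_1$ be given by Lemma \ref{lem_bounds}(iii) with $F=\mu(E+21)$. Choose $K\ge\sqrt\mu$, and then $\rho$ and $\ve$, such that
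\begin{equation}\label{choice}
3C_1K^{-1/2}(1+R)\Ra\le\frac12,\qquad \rho=\min\Big\{\rho_1,\frac1K\Big\},\qquad \ve=\min\Big\{\frac1{2R},\frac1{108K}\Big\}.
\end{equation}
Only now do we choose $I$, by Proposition \ref{prop_I}. None of these choices depends on $\gamma$ or on the reference solution. With $e=\sum_je_j\psi_j$, the feedback is
\[
f=\mu(I(\xi)+e)=\mu(P\xi-r),\qquad r=P\xi-I(\xi)-e.
\]
Thus $f=Pf$ and $\norm r\le\ve|\xi|_\rho+\delta$, and Lemma \ref{lem_energy} applies with $I_h=P$.

\emph{Step 2: global bounds.} The function $\theta$ is continuous in $V$ and bounded in $X_\rho$, hence weakly continuous in $X_\rho$. So there is a local solution in $X_\rho$, and $t\mapsto I(\xi(t))$ is continuous. Initially $\norm{I(\xi(0))}\le E+2R\ve\le E+1$.

Suppose that $\norm{I(\xi)}\le E+20$ on $[0,t_1]$. Then $\norm f\le F$, and Lemma \ref{lem_bounds}(iii) gives
\begin{equation}\label{Rbound}
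|u|_\rho,\ |\theta|_\rho,\ |v|_\rho,\ |\eta|_\rho\le R\quad\text{on }[0,t_1].
\end{equation}
Hence $\ve|\xi|_\rho\le1$ and $\norm r\le2$. Lemma \ref{lem_energy} with $\nu=0$ gives $\norm\xi\le E+18$, and so $\norm{I(\xi)}\le E+19$ on $[0,t_1]$. By continuity, the supposition holds on the whole interval of existence. Therefore the solution is global and \eqref{Rbound} holds for all $t\ge0$.

\emph{Step 3: decay.} Let $\nu=\nu_0$ and let $t_1>0$ be arbitrary. Note that $\nu\le K^2/4$ and $Q_Kf=0$. By \eqref{diff},
\[
(\partial_t+A)Q_K\xi=Q_K(-v\cdot\nabla\xi-w\cdot\nabla\theta+w_3).
\]
By \eqref{velmax}, $[w]_\rho\le2R+\frac43\Ra[\xi]_\rho$. Duhamel's formula, Lemma \ref{lem_bil}, \eqref{Rbound} and \eqref{choice} give
\[
[Q_K\xi]_\rho\le2R+C_1K^{-1/2}(1+R)\big([\xi]_\rho+[w]_\rho\big)\le\tfrac52R+\tfrac12[\xi]_\rho.
\]
Also $[P_K\xi]_\rho\le Ke^{\rho K}[\xi]\le3K[\xi]$. Consequently,
\begin{equation}\label{up}
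[\xi]_\rho\le6K[\xi]+5R.
\end{equation}
In the other direction, Lemma \ref{lem_energy} yields
\begin{equation}\label{down}
[\xi]\le E+9\ve[\xi]_\rho+9\delta e^{\nu t_1}.
\end{equation}
Since $54K\ve\le\frac12$ and $[\xi]_\rho$ is finite, \eqref{up} and \eqref{down} imply
\[
[\xi]_\rho\le12KE+10R+108K\delta e^{\nu t_1}.
\]
Combine this with the bound for $[w]_\rho$, evaluate at $t=t_1$, and divide by $e^{\nu t_1}$.
\end{proof}

\begin{remark}
Take $\mu=\Ra^2$ and $M=\rho_0=1$. Then $I$ has rank $O(\Ra^3)$, so the algorithm uses only that many fixed linear combinations of the readings. The number of points may be much larger. The quantities $R$, $K$, $1/\rho$ and $1/\ve$ can be chosen polynomially bounded in $\Ra$, and the proof allows $\rho$ to be decreased. For an open set $\Gamma$, Proposition \ref{prop_I} then gives $N\le\exp(C_\Gamma\Ra^a)$, with an absolute exponent $a$. The functions $\psi_j$ may also be very large, so the admissible errors $e_j$ may be very small. Finally, the sensors depend on the analytic bound $M$ for the initial guess. We do not claim convergence of this scheme from arbitrary $L^2$ data.
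\end{remark}

\subsection{Measurements on an adaptive mesh ($\gamma=0$)}

A \emph{dyadic box of level $j$} is one of the $8^j$ congruent boxes obtained from $\Omega$ by bisecting every side $j$ times. A \emph{mesh} $\cM$ is a finite partition of $\Omega$ into dyadic boxes. Let $I_\cM$ replace a function by its average on each box of $\cM$. This is the volume element interpolant, and it is an orthogonal projection in $H$.

We associate a mesh with each measurable $Z:\Omega\to[0,1]$, which is to be thought of as a guess for $T$. Extend $Z$ evenly across all faces. Let $\bar Z$ be its convolution with a fixed smooth radial mollifier scaled to radius $1/\Ra$. With $\mathsf M$ the centered Hardy--Littlewood maximal operator on $\mathbb R^3$, set
\[
g=\Ra|\nabla\bar Z|+\Ra^2|Z-\bar Z|^2,\qquad W=\big(\mathsf M(g^{3/2})\big)^{2/3}.
\]
Then $W$ is even and periodic, and $g\le W\le C\Ra^2$ almost everywhere. Fix $\beta\in(0,1)$. Starting from $\Omega$, split a box $Q$ into its eight children whenever $\norm W_{L^{3/2}(Q)}>\beta$. A box that is split has $|Q|^{2/3}\ge c\beta\Ra^{-2}$, so the process stops. Call the resulting mesh $\cM(Z)$.

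\begin{lemma}\label{lem_mesh}
There are $\beta\in(0,1)$ and $C_2\ge1$, depending only on $L$ and $l$, with the following property. Let $T=T(t)$ be the temperature of a reference solution, and suppose $\norm{T-Z}_{L^3}\le\beta/\Ra$. Then
\begin{gather}
\Ra\,|(\cR\xi\cdot\nabla T,\xi)|\le\tfrac12\norm{\nabla\xi}^2+C_2\Ra^2\norm{I_{\cM(Z)}\xi}^2\quad\text{for all }\xi\in V,\label{coer}\\
\#\cM(Z)\le C\,(\Ra\norm{\nabla T})^{3/2}.\label{count}
\end{gather}
\end{lemma}

\begin{proof}
We use two results from harmonic analysis. If $0<s<1$ and $\mathsf M\phi$ is finite and not identically zero, then $(\mathsf M\phi)^s$ is an $A_1$ weight, with a constant depending only on $s$ and the dimension \cite{CR}. The Riesz transforms are bounded on $L^2$ with an $A_1$ weight, with a norm controlled by that constant \cite{CF}. They imply
\begin{equation}\label{weight}
\int_\Omega W|\cR\xi|^2\le C\int_\Omega W\xi^2,
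\end{equation}
which is trivial if $W=0$. To pass from $\mathbb R^3$ to $\TT$, apply the Euclidean inequality to $\chi(\bx/n)\xi(\bx)$, where $\hat\chi\in C_c^\infty$ and $\xi\in V$ is a trigonometric polynomial. Then divide by $n^3$, let $n\to\infty$, and conclude by density, using that $W$ is bounded.

Integration by parts gives
\[
(\cR\xi\cdot\nabla T,\xi)=(\cR\xi\cdot\nabla\bar Z,\xi)-((Z-\bar Z)\cR\xi,\nabla\xi)-((T-Z)\cR\xi,\nabla\xi).
\]
We have $\Ra|\nabla\bar Z|\le W$ and $\Ra|Z-\bar Z|\le W^{1/2}$. Thus, by \eqref{weight} and $\norm{\cR\xi}_{L^6}\le C\norm{\nabla\xi}$,
\begin{align*}
\Ra|(\cR\xi\cdot\nabla T,\xi)|&\le\int_\Omega W|\cR\xi||\xi|+\int_\Omega W^{1/2}|\cR\xi||\nabla\xi|+\beta\norm{\cR\xi}_{L^6}\norm{\nabla\xi}\\
&\le C\int_\Omega W\xi^2+\Big(\frac14+C\beta\Big)\norm{\nabla\xi}^2.
\end{align*}
Write $\cM=\cM(Z)$. The scale-invariant Sobolev--Poincar\'e inequality on each box gives
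\begin{align*}
\int_\Omega W\xi^2&\le2\sum_{Q\in\cM}\norm W_{L^{3/2}(Q)}\norm{\xi-I_\cM\xi}_{L^6(Q)}^2+2\norm W_{L^\infty}\norm{I_\cM\xi}^2\\
&\le C\beta\norm{\nabla\xi}^2+C\Ra^2\norm{I_\cM\xi}^2.
\end{align*}
The constants so far do not depend on $\beta$. Fixing $\beta$ small proves \eqref{coer}.

If a box $Q$ of level $j$ is split, H\"older's inequality gives $\beta^2<|Q|^{1/3}\norm W_{L^2(Q)}^2$. So at most $\min\{8^j,C2^{-j}\norm W^2\}$ boxes of level $j$ are split. Summing over $j$, we find
\[
\#\cM\le1+C\norm W^{3/2}.
\]
Let $\bar T$ be the mollification of the even extension of $T$. We use the maximal theorem in $L^{4/3}(\TT)$, the inequality $|Z-\bar Z|\le1$, and the bound $\norm{T-\bar T}\le C\Ra^{-1}\norm{\nabla T}$:
\[
\norm W\le C\norm g\le C\Ra\norm{\nabla\bar Z}+C\Ra^2\norm{Z-\bar Z}\le C\Ra\norm{\nabla T}+C\Ra^2\norm{Z-T}.
\]
Finally, $\Ra\norm{Z-T}\le C$ and $\norm{\nabla T}^2=\norm{\nabla\theta}^2+|\Omega|\ge|\Omega|$. This proves \eqref{count}.
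\end{proof}

We can now describe the algorithm. Let $\mu=C_2\Ra^2$ and $d=\frac12(\beta/\Ra)^{3/2}$. Let $R$ be the bound of Lemma \ref{lem_bounds}(iii) for $M=F=\rho_0=1$. A reference solution satisfies $\norm{\partial_t\theta}_{V'}\le\norm{\nabla\theta}+\norm u\le CR$. Interpolating between $V'$ and $V$, we get $\norm{T(t)-T(s)}^2\le CR^2|t-s|$. Hence $\tau=cd^2/R^2$ satisfies
\begin{equation}\label{tau}
\norm{T(t)-T(s)}\le d\qquad\text{whenever }|t-s|\le\tau.
\end{equation}
Put
\[
s_0=\frac8\mu\log\frac{2(1+\norm{\eta^0}+|\Omega|^{1/2})}{d},\qquad s_j=s_0+j\tau.
\]
On the initial interval $[0,s_0)$, use a uniform mesh of $O(\Ra^3)$ boxes satisfying \eqref{app}. For $t\in[s_j,s_{j+1})$, use $I=I_{\cM(t)}$, where
\[
\cM(t)=\cM(Z_j),\qquad Z_j=\min\{1,\max\{0,\eta(s_j)+1-z\}\}.
\]
Thus every mesh is computed from the assimilated temperature alone. For $\eta^0=0$, the initial interval has length $O(\Ra^{-2}\log(2\Ra))$.

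\begin{theorem}\label{th_adapt}
Let $\gamma=0$ and $\eta^0\in V$. The algorithm above has a unique global strong solution. For $t\ge s_0$,
\[
\Ra^{-1}\norm{u(t)-v(t)}\le\norm{\theta(t)-\eta(t)}\le d\,e^{-\pi^2(t-s_0)/2}.
\]
All boxes have sides at least $c/\Ra$. The number $N(t)=\#\cM(t)$ of measurements satisfies $N(t)\le C(\Ra\norm{\nabla T(t)})^{3/2}$ for $t\ge s_0$, and
\begin{equation}\label{94}
\frac1s\int_t^{t+s}N(t')\,dt'\le C\Ra^{9/4}\qquad\text{for all }t\ge s_0,\ s\ge1/\Ra.
\end{equation}
\end{theorem}

\begin{proof}
Here $w=\Ra\,\cR\xi$, so $E_0\le2\norm{\xi(0)}\le2(\norm{\eta^0}+|\Omega|^{1/2})$. Theorem \ref{th_mesh} gives $\norm{\xi(s_0)}\le d$.

Suppose that the solution exists up to $s_j$ and that $\norm{\xi(s_j)}\le d$. Since $0\le T\le1$, we have $|T(s_j)-Z_j|\le|\xi(s_j)|$ pointwise. By \eqref{tau}, $\norm{T(t)-Z_j}\le2d$ on $[s_j,s_{j+1}]$. As $|T-Z_j|\le1$, it follows that
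\[
\norm{T(t)-Z_j}_{L^3}\le(2d)^{2/3}=\beta/\Ra
\]
on that interval, and Lemma \ref{lem_mesh} applies. Testing \eqref{diff} with $\xi$ and using \eqref{coer}, we obtain
\[
\frac12\ddt\norm\xi^2+\norm{\nabla\xi}^2+\mu\norm{I_{\cM(t)}\xi}^2\le\frac12\norm{\nabla\xi}^2+C_2\Ra^2\norm{I_{\cM(t)}\xi}^2.
\]
Hence $\ddt\norm\xi^2+\pi^2\norm\xi^2\le0$. In particular $\norm f\le\mu d$, so by Lemma \ref{lem_bounds}(i) the solution exists up to $s_{j+1}$, and $\norm{\xi(s_{j+1})}\le d$. Induction on $j$ gives global existence, the decay estimate and, by \eqref{count}, the pointwise bound on $N(t)$. The lower bound on the sides follows from the construction of the meshes.

Finally, the energy balance of the reference solution is
\[
\frac12\ddt\norm\theta^2+\norm{\nabla\theta}^2=(u_3,\theta)\le\Ra|\Omega|.
\]
For $s\ge1/\Ra$ it gives
\[
\frac1s\int_t^{t+s}\norm{\nabla T}^2\,dt'\le|\Omega|\Big(1+\Ra+\frac1{2s}\Big)\le C\Ra.
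\]
By Jensen's inequality, the average of $N$ is at most $C\Ra^{3/2}\Ra^{3/4}$. This is \eqref{94}.
\end{proof}

\begin{remark}
The gain $\mu$ and the smallest cell size in Theorem \ref{th_adapt} are of the same order as in \cite{FLT}. The saving comes from using small cells only where the temperature requires them.

The pointwise bound on $N(t)$ has the right order at the conduction state $\theta=0$, where it reads $N\le C\Ra^{3/2}$. The linearization of \eqref{B} there is self-adjoint, with eigenvalues $\Ra(\kappa_1^2+\kappa_2^2)/|\kappa|^2-|\kappa|^2$. For large $\Ra$, at least $c\Ra^{3/2}$ of them are positive. By the min-max principle, nudging with a fixed orthogonal projection of smaller rank leaves the linearized error equation unstable, for every $\mu$. We do not know whether the exponent $9/4$ in \eqref{94} is optimal, or whether Theorem \ref{th_adapt} extends to $\gamma>0$.
\end{remark}

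\end{document}
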